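\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\Gm}{\mathbf G_m}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\newcommand{\pf}{\noindent\underline{\bf Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent\underline{Step $(#1)$:}}

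\begin{document}

\title{Riemann-Roch Theorems for Wild Morphisms of Algebraic Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Grothendieck-Riemann-Roch theorem in higher $G$-theory for Artin stacks with affine stabilizers, of finite type over a field, over $\ZZ$, or over any excellent regular ring of finite dimension. We also determine its exact range. A proper morphism, possibly of infinite cohomological dimension, has a natural direct image in rational $G$-theory if and only if it induces a proper morphism of cyclotomic inertia stacks, and the Riemann-Roch formula then holds. In particular To\"en's theorem is true for every proper morphism of Deligne-Mumford stacks over any field.

\medskip
\noindent{\bf Keywords:} Algebraic stacks, Riemann-Roch theorem, wild ramification, cyclotomic inertia.
\end{abstract}

\tableofcontents

\section{Introduction}

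Most moduli stacks are defined over the integers, and at small primes their points have automorphisms whose order is the residue characteristic. This happens already for elliptic curves at $2$ and $3$. Many moduli stacks are moreover singular, or have stabilizers of positive dimension. One would like a Grothendieck-Riemann-Roch theorem which allows all these features. We prove such a theorem here, and we find exactly the proper morphisms for which it can hold.

\medskip
The model is To\"en's theorem \cite[Thm.~4.10]{To1}. It gives a transformation $\tau$ from the higher $G$-theory of a Deligne-Mumford stack to the homology of its inertia stack, which commutes with proper direct images. The stacks are separated and defined over a field containing the roots of unity. Their stabilizers have order prime to the characteristic, their moduli spaces are quasi-projective, and they have the resolution property. To\"en later weakened these hypotheses, and considered certain Artin stacks and more general bases \cite{To2,To3}. For separated quotient stacks over $\mathbf C$, Edidin and Graham \cite{EG} and Krishna and Sreedhar \cite{KS} obtained an isomorphism with the (higher) Chow groups of the inertia stack. Tame quotient stacks with non-reduced stabilizers are studied in \cite{Sc}, following \cite{VV}; see also \cite{Sa}. A motivic version for smooth Deligne-Mumford stacks is given in \cite{CDH}. Finally Khan \cite{Kh1,Kh2} and Khan and Ravi \cite{KR} proved a theorem for Artin stacks with values in the homology of the stack itself. It does not see the inertia, and for coherent sheaves it applies to representable morphisms.

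To our knowledge, the direct image of coherent sheaves is considered in these works only for morphisms of finite cohomological dimension. For a wild morphism there is a difficulty before any formula is written. If $f$ is the projection $B(\ZZ/p)\to\Spec\mathbf F_p$, then all the $R^if_*\cO$ are non-zero, and the left side of
\begin{equation}\label{intro}
\tau_{\Y}(f_*x)=(If)_*\,\tau_{\X}(x)
\end{equation}
has no obvious meaning. Here $If:I\X\to I\Y$ is the morphism induced on the cyclotomic inertia stacks, which classify points together with an embedding of some $\mu_r$ in the stabilizer. The right side makes sense as soon as $If$ is proper. We then call $f$ \emph{admissible}. Our result is that no other condition is needed, and that this one cannot be weakened. For Artin stacks with affine stabilizers over an excellent regular base, we prove the following.
\begin{itemize}
\item Every admissible morphism has a canonical direct image in rational $G$-theory. It is the usual one when $f$ is tame, and it computes $Rf_*$ on vector bundles whose fibres are projective over the relative stabilizers (Theorem \ref{direct}).
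\item A proper morphism which is not admissible has no direct images compatible with those of tame morphisms (Theorem \ref{converse}).
\item There is a transformation $\tau$, with values in the motivic Borel-Moore homology of $I\X$, which satisfies (\ref{intro}) for every admissible morphism. It is an isomorphism when the stabilizers are finite (Theorem \ref{GRR}).
\end{itemize}
The stacks need not be regular, separated, or global quotients. Tame proper morphisms are admissible over every base. Over a field, so are all proper morphisms whose relative stabilizers contain no $\alpha_p$, and in particular all proper morphisms of Deligne-Mumford stacks. On the other hand $B(\ZZ/p)\to\Spec\ZZ$ is not admissible.

One point is left incomplete. We give the explicit Todd class for smooth morphisms of Deligne-Mumford type and for smooth quotient stacks. For the remaining smooth stacks we only obtain $\tau(x)=Ch(x).\tau(\cO)$.

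\medskip
There are three chapters after this one, followed by an appendix.

Section 2 fixes the notation and describes how admissibility can fail: some $\mu_n$ must degenerate to a group which is not of multiplicative type.

Section 3 concerns $G$-theory. We first prove a descent theorem for the families which lift all subgroups $\Gm^a\times\mu_n$ of the stabilizers. Its proof combines Artin induction with Thomason's reduction to tori \cite{Th1,Th2}; the role of these subgroups goes back to Segal \cite{Se}. We then define wild direct images by homological descent, as Gillet \cite{Gi} and To\"en \cite{To1} did in other situations. The coverings that we need come from the local structure theorem of \cite{AHHR}. The section ends with the d\'evissage theorem, which constructs a covariant map
$$\psi_\X:G_*(\X)\longrightarrow G_{*,et}(I\X).$$
The idea of obtaining this map by inverting a direct image from the fixed points is that of \cite{BFQ}, and of \cite{EG,Sc} for stacks. In our generality $I\X\to\X$ is not proper, and we invert instead a direct image with proper supports on equivariant charts.

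Section 4 deduces the Riemann-Roch theorem and gives examples. The appendix explains the functoriality of the colimits used in the text.

\section{Conventions and Notation}

Throughout, $S$ is the spectrum of an excellent regular ring of finite Krull dimension. Products without an index are taken over $S$. The letter $k$ denotes an algebraically closed field over $S$. We put $\zeta_r=e^{2\pi i/r}$, and $\Lambda\subset\mathbf C$ is the field generated by all the $\zeta_r$. Diagrams of spectra are homotopy coherent, and their limits and colimits are homotopy limits and colimits.

\subsection{Algebraic Stacks}

A \emph{stack} is an algebraic stack of finite type over $S$ with affine stabilizers. As in \cite{LM}, its diagonal is quasi-compact and separated. A \emph{space} is a separated algebraic space of finite type over $S$.

The \emph{relative stabilizers} of $f:\X\to\Y$ are the kernels of the maps $\Aut(x)\to\Aut(fx)$, for $x\in\X(k)$. We say that $f$ is \emph{of Deligne-Mumford type} if they are \'etale. A separated morphism has finite diagonal, because the stabilizers are affine. We say that $f$ is \emph{tame} if it is proper and its relative stabilizers are linearly reductive \cite{AOV}. Tame morphisms are stable under composition and base change. If $f$ is proper and $fg$ is tame, then $g$ is tame.

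We shall use the following facts.
\begin{itemize}
\item[(F1)] A non-empty reduced stack has a non-empty open substack $[Y/GL_n]$ with $Y$ quasi-affine (\cite[3.5.9]{Kr}, \cite[2.6]{HR}). In the same way, every residual gerbe has this form.
\item[(F2)] A separated stack admits a finite surjective morphism from a scheme \cite[2.7]{EHKV}.
\item[(F3)] A quasi-affine scheme with an action of a split torus is covered by stable affine open subschemes, namely the non-vanishing loci of suitable eigenfunctions.
\end{itemize}

\begin{lem}\label{local}
Let $\cG$ be a residual gerbe of a stack $\X$. Let $T$ be a split torus acting on an affine scheme $U_0$, and let $h_0:[U_0/T]\to\cG$ be a morphism such that $U_0\to\cG$ is smooth (resp.\ syntomic). Then $h_0$ is the restriction over $\cG$ of a smooth (resp.\ syntomic) morphism $h:[U/T]\to\X$ with $U$ affine. If $\X$ has affine diagonal and $h_0$ is representable, one can take $h$ affine.
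\end{lem}

\pf Recall that a stack is called fundamental if it is affine over some $BGL_n$. By \cite[Thm.~1.4]{AHHR}, a smooth (resp.\ syntomic) morphism from a fundamental and cohomologically affine stack $\W_0$ to a residual gerbe extends to a smooth (resp.\ syntomic) morphism from a fundamental stack $\W$ to the ambient stack. We apply this to $\W_0=[U_0/T]$ and to the residual gerbe $\cG\times BT$ of $\X\times BT$.

The stabilizers of $\W_0$ are diagonalizable. So by \cite[Thm.~1.5]{AHHR}, a morphism from $\W$ to a stack with affine diagonal, which is representable on $\W_0$, becomes affine on a fundamental \'etale neighbourhood of $\W_0$. Applied to $\W\to BT$, this gives the first assertion. Applied next to $\W\to\X$, it gives a neighbourhood which is affine over $\X$. This neighbourhood is affine over $\W$, since $\W\to\X$ has affine diagonal, and so it is still affine over $BT$. \epf

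\subsection{Families}

A \emph{family} over $\X$ is a functor $i\mapsto\Z_i$, from a small $(2,1)$-category with binary products to $\X$-stacks, which takes products to fibre products over $\X$. For example, a full subcategory of $\X$-stacks which is stable under fibre products over $\X$ is a family. A family can be pulled back along any morphism $\X'\to\X$.

\begin{lem}\label{sieve}
Let $\mathcal C$ be a full subcategory of $\X$-stacks which contains $\X$ and the members of a family $(\Z_i)$. The colimit of the $\Z_i$ in simplicial presheaves on $\mathcal C$ is the sieve of the objects which map to some $\Z_i$. In particular, if some $\Z_i\to\X$ has a section, then $\colim M(\Z_i)\simeq M(\X)$ for every covariant functor $M$ from $\mathcal C$ to spectra, and $M(\X)\simeq\lim M(\Z_i)$ for every contravariant one.
\end{lem}

\pf The value of the colimit at $\V$ is the classifying space of the category of pairs $(i,\V\to\Z_i)$. This category has binary products, so it is empty or contractible. For the last assertion, extend $M$ to presheaves by colimits. \epf

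\subsection{Cyclotomic Inertia}

Let $\mu=\mu_r$. A \emph{$\mu$-space} is a stack $[Z/\mu]$ over $B\mu$, where $Z$ is a space. For any stack $\V$ over $B\mu$, let $\V^\mu$ be the stack whose $B$-points are the $B\mu$-morphisms $B\times B\mu\to\V$. The functor $\V\mapsto\V^\mu$ is right adjoint to $-\times B\mu$, so it preserves fibre products. We have $[Z/\mu]^\mu=Z^\mu$. We put
$$L_r\X:=(\X\times B\mu_r)^{\mu_r}.$$
This stack classifies the pairs $(x,\sigma)$, where $x$ is a point of $\X$ and $\sigma:\mu_r\to\Aut(x)$ is a homomorphism. It comes with an evaluation morphism $ev:L_r\X\times B\mu_r\to\X$.

\begin{lem}\label{fixed}
\begin{enumerate}
\item The morphism $\V^\mu\to\V$ is representable, separated and of finite type. If $\V_1\to\V$ is representable and separated, then $\V_1^\mu\to\V^\mu\times_\V\V_1$ is a closed immersion.
\item If $\V_1\to\V$ is smooth, so is $\V_1^\mu\to\V^\mu$. Its tangent complex is the invariant part of the pull-back of the tangent complex of $\V_1\to\V$.
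\item The power map $\mu_{rs}\to\mu_r$ induces an open and closed immersion $L_r\X\to L_{rs}\X$.
\item There is a $\mu$-space $[U/\mu]$, smooth over $\X\times B\mu$, such that $U^\mu\to L_r\X$ is surjective.
\end{enumerate}
\end{lem}

\pf (1) Let $v$ be a point of $\V$ whose image in $B\mu$ is trivialized. The sections of $\Aut(v)\to\mu$ form a Weil restriction along the finite flat scheme $\mu$, and the homomorphisms form a closed subspace of it. After base change to a scheme over $\V^\mu$, the second morphism is the inclusion of the fixed locus in a separated algebraic space.

(2) This follows from deformation theory, since $\mu$ has no higher cohomology.

(3) The locus where $\sigma$ is trivial on $\mu_s$ is closed, because $\Aut(x)$ is separated. Suppose that $\sigma|_{\mu_s}$ is trivial modulo an ideal of square zero. Then it is a homomorphism from $\mu_s$ to the additive group of a module, so it is trivial. Hence the locus is also open.

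(4) Let $V\to\X$ be smooth and surjective, with $V$ affine. Let $\U\to\X\times B\mu$ be the Weil restriction of $V$ along the finite flat morphism $\X\to\X\times B\mu$. It is representable, smooth, separated and of finite type. Put $U=\U\times_{B\mu}S$. The counit is an $\X$-morphism $U\to V$, which is representable and separated. So $U$ is a space. By adjunction $U^\mu=L_r\X\times_\X V$. \epf

The \emph{cyclotomic inertia stack} \cite{AGV} is $I\X:=\colim_rL_r\X$. It is the disjoint union over $r$ of the open and closed substacks of $L_r\X$ where $\sigma$ is injective. For the stacks of \cite{To1} it is the usual inertia stack, once the roots of unity of the base field are identified with complex ones.

\begin{df}
A morphism $f:\X\to\Y$ is \emph{admissible} if $f$ and $If:I\X\to I\Y$ are proper.
\end{df}

Let $f$ be proper, and let $N$ be a common multiple of the orders of its relative stabilizers. If a subgroup $\mu_m\subset\Aut(x)$ has image killed by $s$ in $\Aut(fx)$, then $m$ divides $sN$. Thus
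\begin{equation}\label{level}
(If)^{-1}(L_s\Y)\subset L_{sN}\X .
\end{equation}
So $f$ is admissible if and only if all the $L_nf$ are proper. In particular admissible morphisms are stable under composition and base change.

A $B$-point of $L_n\Y\times_\Y\X$ consists of $x\in\X(B)$ and a homomorphism $\mu_n\to\Aut(fx)$. The group $A=\Aut(x)\times_{\Aut(fx)}\mu_n$ is finite over $B$, since $f$ has finite diagonal. The fibre at this point of
$$\rho_n:L_n\X\longrightarrow L_n\Y\times_\Y\X$$
is the scheme of homomorphic sections of $A\to\mu_n$. Hence $\rho_n$ is affine, and $L_nf$ is proper if and only if $\rho_n$ is finite.

\begin{lem}\label{degen}
Let $f:\X\to\Y$ be proper and not admissible. Then there exist an integral normal affine scheme $C$ of finite type over $S$, an integral principal divisor $c=\{\pi=0\}$ in $C$, a finite flat commutative $C$-group $H$, a homomorphism $\nu:H\to\mu_n$, and a commutative square
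$$\xymatrix{BH\ar[r]\ar[d]_{B\nu}&\X\ar[d]^f\\ C\times B\mu_n\ar[r]&\Y}$$
with the following properties.
\begin{enumerate}
\item The morphism $BH\to\X\times_\Y(C\times B\mu_n)$ is representable.
\item The homomorphism $\nu$ is an isomorphism over $C-c$.
\item Some non-trivial character $\chi$ of $\mu_n$ is trivial on $H|_c$.
\end{enumerate}
\end{lem}

\pf Choose $n$ and an affine scheme $B$ of finite type such that the fibre $B'\to B$ of $\rho_n$ is not proper. Embed $B'$ in an affine space over $B$ and take its projective closure. Normalize an irreducible component which meets the hyperplane at infinity. Near a generic point $\eta$ of the divisor at infinity we obtain $C$, $c$ and $\pi$. By construction, $A\to\mu_n$ has a section $\sigma$ over $C-c$ which does not extend to $\eta$.

Let $H$ be the schematic closure of $\sigma(\mu_n)$ in $A_C$. Over the discrete valuation ring $\cO_{C,\eta}$ it is a finite flat commutative subgroup. After shrinking $C$ around $\eta$, it is one over $C$. Now $A_C$ is the automorphism group of the $C$-point of $\X\times_\Y(C\times B\mu_n)$ defined by $x$. This gives the square, (1) and (2).

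As $\sigma$ does not extend, $\nu$ is not an isomorphism at $\eta$. Its Cartier dual $\ZZ/n\to H^\vee_\eta$ is a homomorphism between groups of the same order, so it has a non-trivial kernel. This gives (3), because $c$ is integral. \epf

\begin{cor}\label{criteria}
Tame morphisms are admissible. If $S$ has characteristic $p$, a proper morphism whose relative stabilizers contain no $\alpha_p$ is admissible. In particular, over a field every proper morphism of Deligne-Mumford type is admissible.
\end{cor}

\pf Suppose that $f$ is proper and not admissible. Let $J$ be the kernel of $\nu$ at a geometric point of $c$. By (3) it is non-trivial, and by (1) it lies in a relative stabilizer. The group $H^\vee$ is flat over $C$ and generically equal to $\ZZ/n$, so it is set-theoretically the union of the corresponding $n$ sections. Hence $J^\vee=\mathrm{coker}(\ZZ/n\to H^\vee)$ is connected. So $J$ is unipotent, and $f$ is not tame.

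If $S$ has characteristic $p$, the $p$-primary part of $H$ is flat and generically infinitesimal, hence infinitesimal. It contains $J$. So $J$ is infinitesimal and unipotent, and it contains $\alpha_p$. \epf

\section{$G$-theory of Algebraic Stacks}

\begin{df}
For a stack $\X$ we put
$$G(\X):=K(D^b_{coh}(\X))\otimes\Lambda,\qquad K(\X):=K(\mathrm{Perf}(\X))\otimes\Lambda,$$
and we write $G_m(\X)$ and $K_m(\X)$ for the homotopy groups.
\end{df}

In the statements of \S\S\ref{general}--\ref{descentsec} which do not mention $\zeta$, one can replace $\Lambda$ by $\QQ$ without changing the proofs.

\subsection{General Properties}\label{general}

We refer to \cite{Th1,Kh1} for the following properties. The spectrum $G(\X)$ is a $K(\X)$-module. It is contravariant for morphisms of finite Tor-dimension, for example for all morphisms between two stacks smooth over a third. It is covariant for tame morphisms. The projection formula holds, and so does base change in Tor-independent squares. We have $G(\X_{red})\simeq G(\X)$, and a closed substack and its complement give a localization sequence. The inverse image along a torsor under a vector bundle is an equivalence.

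Let $\V$ be a stack over $B\mu$, where $\mu=\mu_r$, and put $\zeta=\zeta_r$. The standard character of $\mu$ defines $t\in K_0(\V)$ with $t^r=1$. We denote by $G(\V)_\zeta$ the direct factor of $G(\V)$ where $t=\zeta$. It is cut out by the idempotent $\frac1r\sum_a\zeta^{-a}t^a$. The decomposition into weights shows that the inverse image is an equivalence
$$G(\X)\simeq G(\X\times B\mu)_\zeta ,$$
and likewise for $K$. We always make this identification. It sends a bundle $\bigoplus_aE_a\otimes t^a$ to $\sum_a\zeta^a[E_a]$. The sum of the terms with $a\neq0$ is the \emph{moving part} of the bundle.

\begin{lem}\label{unit}
Let $Z$ be a space. A $\Lambda$-linear combination of vector bundles whose rank is nowhere zero acts invertibly on $G(Z)$. This applies to $\lambda_{-1}(E)=\sum_j(-1)^j[\wedge^jE]$, when $E$ is a bundle on $Z\times B\mu$ with no invariant part.
\end{lem}

\pf By localization and noetherian induction we may assume that the bundles are trivial. The rank of $\lambda_{-1}(E)$ is a product of factors $1-\zeta^a\neq0$. \epf

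\subsection{Descent Theorems}\label{descentsec}

\subsubsection{Descent for Envelopes}

We call a group \emph{monogenic} if it is isomorphic to $\Gm^a\times\mu_n$ for some $a$ and $n$.

\begin{df}
Let $\X$ be a stack over $B\mu$. A family $(\Z_i)$ over $\X$ is a \emph{$\zeta$-envelope} if every representable morphism $BD_k\to\X$, with $D$ monogenic and $D\to\mu$ surjective, lifts to some $\Z_i$. When $\mu$ is trivial we say \emph{envelope}.
\end{df}

A quotient of a monogenic group is monogenic. So for an envelope the non-representable morphisms $BD_k\to\X$ lift as well. It follows that envelopes are stable under arbitrary base change.

\begin{thm}\label{descent}
Let $(\Z_i)$ be a $\zeta$-envelope of $\X$.
\begin{enumerate}
\item If the $\Z_i\to\X$ are smooth, then $G(\X)_\zeta\simeq\lim_iG(\Z_i)_\zeta$.
\item If the $\Z_i\to\X$ are tame, then $\colim_iG(\Z_i)_\zeta\simeq G(\X)_\zeta$.
\end{enumerate}
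\end{thm}

\pf For a representable morphism $\X'\to\X$, let $\Phi(\X')$ be the cofibre of the map in question for the family $(\Z_i\times_\X\X')$ over $\X'$. By base change, $\Phi$ inherits from $G$ the module structure, flat inverse images, proper direct images, the projection formula, localization and homotopy invariance. By Lemma \ref{sieve}, $\Phi(\X')=0$ if $\X'\to\X$ lifts to some $\Z_i$.

By noetherian induction, $\Phi(\X')=0$ as soon as every non-empty reduced closed substack of $\X'$ has a non-empty open substack on which $\Phi$ vanishes. We use this twice.

\step{a} Reduction to a torus.

By (F1) it is enough to treat $\X'=[Y/GL_n]$ with $Y$ quasi-affine. Let $T\subset B\subset GL_n$ be the diagonal and triangular subgroups. The flag bundle $p:[Y/B]\to\X'$ satisfies $Rp_*\cO=\cO$, so $\Phi(\X')$ is a retract of $\Phi([Y/B])$. The morphism $[Y/T]\to[Y/B]$ is a composite of torsors under vector bundles. So it is enough to show that $\Phi([Y/T])=0$.

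\step{b} Reduction to a trivial gerbe.

We may now assume that $Y$ is reduced, and we are free to shrink it. By (F3) we may take $Y=\Spec R$, where $R$ is a domain graded by the character group $M$ of $T$. Invert a finite set of non-zero homogeneous generators. Then $R=R_0[M']$ for a subgroup $M'\subset M$. So $[Y/T]=Y_0\times BD$, where $Y_0=\Spec R_0$ and $D$ is dual to $M/M'$. After shrinking $Y_0$, the class $t$ is that of a character of $D$.

\step{c} Induction from monogenic subgroups.

Write $D=\Gm^a\times D_0$ with $D_0$ finite. Artin's induction theorem for the finite group $D_0(\mathbf C)$ gives an identity
$$1=\sum_{D'}\mathrm{Ind}_{D'}^D(u_{D'})$$
in the rational representation ring of $D$. Here $D'$ runs through the monogenic subgroups of finite index. By the projection formula, $\Phi(Y_0\times BD)$ is a retract of the sum of the $\Phi(Y_0\times BD')$.

If $D'\to\mu$ is not surjective, then $t^d=1$ on $Y_0\times BD'$ for some $0<d<r$. Since $\zeta^d\neq1$, we get $\Phi(Y_0\times BD')=0$.

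Otherwise let $k$ be an algebraic closure of the function field of $Y_0$. Then $BD'_k\to\X$ lifts to some $\Z_i$. After shrinking $Y_0$, this lift spreads out to $Y_1\times BD'$, where $Y_1\to Y_0$ is finite and free of positive rank. Then $\Phi(Y_0\times BD')$ is a retract of $\Phi(Y_1\times BD')=0$. \epf

Take the family with the single member $Z^\mu\times B\mu\subset[Z/\mu]$. We recover the concentration theorem of \cite{Th2} in the following form.

\begin{cor}\label{conc}
For a $\mu$-space $\Z$, the direct image $G(\Z^\mu)\to G(\Z)_\zeta$ is an equivalence.
\end{cor}

\subsubsection{Homological Descent}

By Theorem \ref{descent}, $G$ is a sheaf on the site of spaces smooth over a stack $\X$. Its cohomology is the \emph{\'etale $G$-theory}
$$G_{et}(\X):=\lim_{V\to\X}G(V),$$
where $V$ runs through this site. We write $G_{m,et}(\X)$ for the homotopy groups. This theory satisfies descent for every jointly surjective smooth family. There is a natural map $G\to G_{et}$, which is an equivalence on algebraic spaces. For representable morphisms, the properties of \S\ref{general} pass to the limit, and so does Lemma \ref{unit}. For an infinite disjoint union such as $I\X$, we take the product over the pieces.

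If $\X$ is separated, the spaces $Z$ proper over $\X$ form a family. We put
$$Q(\X):=\colim_ZG(Z).$$
The next statement extends \cite[Thm.~3.9]{To1}.

\begin{prop}\label{homdesc}
If $\X$ is separated, the direct image $Q(\X)\to G_{et}(\X)$ is an equivalence.
\end{prop}

\pf For $\X'\to\X$ representable and separated, let $\Phi(\X')$ be the cofibre of $\colim_ZG(Z\times_\X\X')\to G_{et}(\X')$. By (F2) there is a finite surjective morphism $Z\to\X$ from a space. By noetherian induction and generic flatness, it is enough to treat a locally closed substack $\X'$ such that $p:Z'=Z\times_\X\X'\to\X'$ is flat. Then $p_*p^*$ is multiplication by $[p_*\cO]$, which is invertible on $\Phi(\X')$ by Lemma \ref{unit}. So $\Phi(\X')$ is a retract of $\Phi(Z')$, which vanishes by Lemma \ref{sieve}. \epf

Let $f:\X\to\Y$ be any proper morphism. For a space $V$ smooth over $\Y$, the stack $\X_V=\X\times_\Y V$ is separated. We have maps
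\begin{equation}\label{etpush}
G_{et}(\X_V)\stackrel{\simeq}{\longleftarrow}Q(\X_V)\longrightarrow G(V),
\end{equation}
which are natural in $V$ (see the appendix). Their limit over $V$ defines $f_*:G_{et}(\X)\to G_{et}(\Y)$. If $f$ is representable, this is the usual direct image.

\subsubsection{Tame Envelopes and Direct Images}

We now want to do the same for $G$ itself. The spaces $Z$ will be replaced by stacks which are tame over the target. We shall see that there are enough of them, locally on the target, when $f$ is admissible.

\begin{lem}\label{cover}
Let $T$ be a split torus and $\V\to BT$ a separated morphism. There is a finite surjective morphism $\Z\to\V$ such that $\Z$ has diagonalizable stabilizers.
\end{lem}

\pf Let $\cG$ be a residual gerbe of $\V$. Its geometric stabilizer maps to $T$ with finite kernel. So the reduced identity component $D$ of this stabilizer is a torus of finite index. Over a finite extension $\kappa$ of the residue field, $D$ is defined and split, and we get a finite morphism $BD_\kappa\to\cG$. The morphism $\Spec\kappa\to\cG$ is syntomic, because algebraic groups and finite field extensions are local complete intersections. The stack $\V$ has affine diagonal. So Lemma \ref{local} gives a flat affine morphism $[U/D]\to\V$ whose fibre over $\cG$ is $BD_\kappa$. Restrict it to its quasi-finite locus, and take a finite disjoint union of such stacks. We obtain a morphism $\W\to\V$ which is representable, separated, quasi-finite, flat and surjective, and $\W$ has diagonalizable stabilizers.

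By Zariski's main theorem \cite[16.5]{LM}, $\W$ is open in a stack $\overline\W$ finite over $\V$. We may replace $\V$ by a finite surjective cover, and we may assume that it is integral. Suppose given sections $s_1,\dots,s_j$ of $\overline\W\to\V$, with $j\geq0$. If they do not exhaust the geometric generic fibre, some irreducible component of $\overline\W$ dominates $\V$ and is different from the $s_i(\V)$. Replacing $\V$ by this component, we gain a section through a new point of that fibre. After finitely many steps the sections exhaust the fibre.

As $\W\to\V$ is flat, its generic fibre is dense. So $\W$ is contained in the union of the $s_i(\V)$. Hence the open substacks $s_i^{-1}(\W)$ cover $\V$. Each of them is representable over $\W$, so it has diagonalizable stabilizers. \epf

Let $f:\X\to\Y$ be proper. The $\X$-stacks which are tame over $\Y$ are also tame over $\X$. They are stable under fibre products over $\X$. So they form a family, which we denote by $\mathcal T(f)$.

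Let $Sm/\Y$ be the category of smooth $\Y$-stacks, with all $\Y$-morphisms. We call an object \emph{toric} if it maps, in $Sm/\Y$, to an object $[U/T]$ with $U$ affine and $T$ a split torus. The toric objects form a sieve, and in particular a family.

\begin{prop}\label{toric}
\begin{enumerate}
\item The toric objects form an envelope of $\Y$.
\item If $f$ is admissible and $f':\X'\to\Y'$ is its base change to a toric object, then $\mathcal T(f')$ is an envelope of $\X'$.
\end{enumerate}
\end{prop}

\pf (1) A morphism $BD_k\to\Y$ factors through a residual gerbe, which by (F1) is $[Y/GL_n]$ with $Y$ quasi-affine. The representation $D\to GL_n$ can be diagonalized, so the morphism lifts to $[Y/T]$. By (F3) it lands in $[U_0/T]$ for a stable affine open $U_0\subset Y$. We conclude by Lemma \ref{local}.

(2) Envelopes are stable under base change, so we may assume that $\Y=\Y'=[U/T]$. A morphism $B(\Gm^a\times\mu_n)_k\to\X$ is the same as a morphism $y:B\mathbf G^a_{m,k}\to L_n\X$.

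The stack $L_n\Y$ is the disjoint union of the $[U^\sigma/T]$ over the homomorphisms $\sigma:\mu_n\to T$. So it is finite over $\Y$. Since $f$ is admissible, $\rho_n$ is finite. Hence $L_n\X\to\X$ is finite, and $L_n\X$ is separated over $BT$. Choose $\Z\to L_n\X$ as in Lemma \ref{cover}.

The fibre of $\Z$ at $y$ is a non-empty finite $k$-scheme with an action of $\Gm^a$. This action fixes every $k$-point, so $y$ lifts to $\Z$. Thus the given morphism lifts to $\Z\times B\mu_n$, which maps to $\X$ by $ev$. This map is proper, being the composite of the finite morphism $\Z\times B\mu_n\to\X\times B\mu_n$ and the projection. As $\Z\times B\mu_n$ has diagonalizable stabilizers, it belongs to $\mathcal T(f)$. \epf

For $\Y'\in Sm/\Y$, with base change $f':\X'\to\Y'$, put
$$G_f(\Y'):=G(\X'),\qquad G_f^t(\Y'):=\colim_{\Z\in\mathcal T(f')}G(\Z).$$
Direct images along tame morphisms give two morphisms of presheaves of $K$-modules on $Sm/\Y$,
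$$G_f\stackrel{a}{\longleftarrow}G_f^t\stackrel{b}{\longrightarrow}G .$$

\begin{thm}\label{direct}
Let $f:\X\to\Y$ be admissible. There is a morphism of presheaves $f_*:G_f\to G$, unique up to homotopy, such that $f_*a\simeq b$. It is $K$-linear, and it has the following properties.
\begin{enumerate}
\item If $g:\Z\to\X$ is such that $fg$ is tame, then $f_*g_*=(fg)_*$. In particular $f_*$ is the usual direct image when $f$ is tame.
\item It is compatible with smooth base change and with the composition of admissible morphisms.
\item Let $E$ be a vector bundle on $\X$ whose geometric fibres are projective representations of the relative stabilizers. Then $Rf_*(E\otimes-)$ preserves $D^b_{coh}$, and it induces the map $x\mapsto f_*(E.x)$ on $G$-theory.
\end{enumerate}
\end{thm}

\pf By Proposition \ref{toric}(1) and Theorem \ref{descent}(1), we have
$$G(\Y')\simeq\lim_{\Y''\ \mathrm{toric}}G(\Y'\times_\Y\Y'')$$
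for all $\Y'\in Sm/\Y$. This says that $G$ is the right Kan extension of its restriction to the toric objects. By Proposition \ref{toric}(2) and Theorem \ref{descent}(2), $a$ is an equivalence on these objects. Therefore
\begin{equation}\label{unique}
a^*:\Map(G_f,G)\longrightarrow\Map(G_f^t,G)
\end{equation}
is an equivalence. The same holds for $K$-linear maps. This gives existence, uniqueness, linearity and (1).

(2) The restriction of $f_*$ to $Sm/\Y'$ has the property which characterizes $f'_*$. Let $h:\Y\to\V$ be admissible. After any base change in $Sm/\V$, an object of $\mathcal T(hf)$ belongs to $\mathcal T(f)$ and to $\mathcal T(h)$. By the defining property of $f_*$, the map $f_*a_{hf}$ is the composite $G^t_{hf}\to G^t_h\to G_h$. By that of $h_*$, we get $h_*f_*a_{hf}\simeq b_{hf}$. So $h_*f_*\simeq(hf)_*$.

(3) To check boundedness we may assume that $\Y$ is an affine scheme. Let $q$ be the projection of $\X$ on its moduli space. It is enough to see that $R^jq_*(E\otimes\mathcal F)=0$ for $j>0$ and $\mathcal F$ coherent. By the finiteness theorem and the theorem on formal functions \cite{Ol}, we reduce to a sheaf $\mathcal F$ on a residual gerbe. There $E\otimes\mathcal F$ is geometrically a projective, hence injective, representation of a finite group scheme. So it has no higher cohomology.

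The same holds after base change, so $Rf_*(E\otimes-)$ defines a morphism $G_f\to G$. By the projection formula, its composite with $a$ is $x\mapsto b(E.x)$. The same is true of $x\mapsto f_*(E.x)$, and we conclude by (\ref{unique}). \epf

The hypothesis of this theorem cannot be weakened, even if one asks for much less.

\begin{thm}\label{converse}
Let $f:\X\to\Y$ be proper. Suppose given, for every base change $f':\X'\to\Y'$ of $f$, a homomorphism $f'_*:G_1(\X')\to G_1(\Y')$. Suppose that these commute with restriction to open substacks of $\Y'$, and that $f'_*g_*=(f'g)_*$ whenever $f'g$ is tame. Then $f$ is admissible.
\end{thm}

\pf Suppose that it is not, and take the data of Lemma \ref{degen}. Put $\Y'=C\times B\mu_n$. The morphism $g:BH\to\X'$ is representable. It is proper, because both stacks are proper over $C$. Over $C-c$, the morphism $f'g$ identifies $BH$ with $\Y'$. The unit $\pi$ on $C-c$ defines a class
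$$u=(1-\chi).[\pi]\in G_1((C-c)\times B\mu_n).$$

The boundary of $u$ in $G_0(BH|_c)$ is $(1-\chi).[\cO]$. This is zero, as $\chi$ is trivial on $H|_c$. So $u$ extends to a class $\tilde u\in G_1(BH)$. By the hypotheses, $f'_*g_*\tilde u\in G_1(\Y')$ is then an extension of $u$ to $\Y'$.

But the boundary of $u$ in $G_0(c\times B\mu_n)=G_0(c)\otimes\ZZ[\ZZ/n]$ is $(1-\chi).[\cO_c]$, which is not zero. This is a contradiction. \epf

\subsection{The D\'evissage Theorem}

The inverse image by $ev$ defines ring homomorphisms
$$\phi:K_*(\X)\longrightarrow K_*(L_r\X\times B\mu_r)_\zeta=K_*(L_r\X),$$
which are compatible as $r$ varies. This is the decomposition into eigenbundles used in \cite{To1}. If $g:\X'\to\X$ is smooth and of Deligne-Mumford type, we denote by $N_g^\vee$ the moving part of $ev^*\Omega_g$. By Lemma \ref{unit}, $\lambda_{-1}(N_g^\vee)$ acts invertibly on $G_{et}(I\X')$.

\begin{thm}\label{devissage}
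For every stack $\X$ there is a homomorphism $\psi_\X:G_*(\X)\to G_{*,et}(I\X)$, with the following properties.
\begin{enumerate}
\item If $f:\X\to\Y$ is admissible, then $\psi_\Y\circ f_*=(If)_*\circ\psi_\X$.
\item If $g:\X'\to\X$ is smooth and of Deligne-Mumford type, then
$$\psi_{\X'}(g^*x)=\lambda_{-1}(N_g^\vee)^{-1}.(Ig)^*\psi_\X(x).$$
\item For $y\in K_*(\X)$ and $x\in G_*(\X)$, we have $\psi_\X(y.x)=\phi(y).\psi_\X(x)$.
\item If $\X$ is an algebraic space, then $\psi_\X$ is the identity.
\item If $\X$ has finite stabilizers, then $\psi_\X$ is an isomorphism.
\end{enumerate}
\end{thm}

We begin with a consequence of concentration.

\begin{lem}\label{supports}
Let $\V$ be a stack over $B\mu$, and let $F$ be a separated, open and closed substack of $\V^\mu$. Let $\cP$ be a full subcategory of the $\mu$-spaces over $\V$. Assume that $\Z^\mu$ maps into $F$ and is proper over $F$ for every $\Z\in\cP$. Assume also that $Z\times B\mu\in\cP$ for every space $Z$ proper over $F$. Then the natural map
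$$Q(F)\longrightarrow\colim_{\Z\in\cP}G(\Z)_\zeta$$
is an equivalence.
\end{lem}

\pf The map is induced by the functor $Z\mapsto Z\times B\mu$. The functor $\Z\mapsto\Z^\mu$ is a left inverse and a right adjoint of it. By Corollary \ref{conc}, the colimit is that of the $G(\Z^\mu)$. This is $Q(F)$, because a right adjoint is cofinal. \epf

\noindent\underline{\bf Proof of the theorem:}

\step{a} Construction of a map $\psi_r:G(\X)\to G_{et}(L_r\X)$.

Fix $\mu=\mu_r$. A \emph{chart} of $\X$ (of level $r$) is a smooth representable morphism $\U\to\X\times B\mu$ such that
\begin{itemize}
\item[(i)] $\U$ is separated;
\item[(ii)] $\U^\mu\to\U$ is proper;
\item[(iii)] every subgroup $\mu_n$ of a geometric stabilizer of $\U$ which maps onto $\mu$ has $n=r$.
\end{itemize}
A $\mu$-space smooth over $\X\times B\mu$ is a chart, which we call a \emph{space chart}. The other charts will be needed only in step $(d)$. By Lemma \ref{fixed}(1), the three conditions pass to stacks which are representable and separated over $\U$. So the charts form a family, and so do the space charts. By Lemma \ref{fixed}(2) and (4), in both cases the $\U^\mu$ form a jointly surjective smooth family over $L_r\X$. Hence
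\begin{equation}\label{limit}
G_{et}(L_r\X)\simeq\lim_\U G_{et}(\U^\mu).
\end{equation}

Let $\U$ be a chart, and put $F=\U^\mu$. Using $(ev,pr_2):L_r\X\times B\mu\to\X\times B\mu$, we form
$$\W:=\U\times_{\X\times B\mu}(L_r\X\times B\mu).$$
It is smooth over $L_r\X\times B\mu$, and it is representable and separated over $\U$. We have $\W^\mu=F\times_{L_r\X}L_rL_r\X$. Here the morphism $L_rL_r\X\to L_r\X$ is the identity on the open and closed substack $L_1L_r\X=L_r\X$. So the part of $\W^\mu$ over $L_1L_r\X$ is an open and closed substack equal to $F$. Its inclusion corresponds to a morphism
$$i:F\times B\mu\longrightarrow\W$$
between stacks smooth over $L_r\X\times B\mu$. In particular $i$ has finite Tor-dimension.

Let $\cP(\U)$ be the category of the $\mu$-spaces $\Z$ over $\W$ which are proper over $\U$, and such that $\Z^\mu$ maps into $F\subset\W^\mu$. Such a $\Z$ is representable and proper over both $\U$ and $\W$. We put
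$$P(\U):=\colim_{\Z\in\cP(\U)}G(\Z)_\zeta .$$
We have two morphisms of presheaves on the category of charts,
\begin{equation}\label{zigzag}
G(\U)_\zeta\stackrel{\alpha}{\longleftarrow}P(\U)\stackrel{\beta}{\longrightarrow}G_{et}(F).
\end{equation}
The map $\alpha$ is the direct image to $\U$. The map $\beta$ is the direct image to $\W$, followed by
$$G(\W)_\zeta\stackrel{i^*}{\longrightarrow}G(F\times B\mu)_\zeta=G(F)\longrightarrow G_{et}(F).$$

We claim that $\alpha$ is an equivalence. Let $\cP'$ be the family of all the $\mu$-spaces proper over $\U$. By (i) and (ii), Lemma \ref{supports} applies to $\cP(\U)$ and to $\cP'$. Both colimits are thus $Q(F)$, and $P(\U)\simeq\colim_{\cP'}G(\Z)_\zeta$. By Theorem \ref{descent}(2), it remains to see that $\cP'$ is a $\zeta$-envelope. Let $BD_k\to\U$ be representable, with $D$ monogenic and $D\to\mu$ surjective. By (i) and (iii), $D\to\mu$ is an isomorphism. So the morphism is given by a $k$-point of $F$. By (F2), this point lifts to a space $Z$ finite over $F$, and $Z\times B\mu\in\cP'$. This proves the claim.

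The stack $B\mu$ is smooth over $S$, so the charts are smooth over $\X$. Using (\ref{limit}), we define $\psi_r$ as the limit of the maps
$$G(\X)\longrightarrow G(\U)_\zeta\stackrel{\beta\alpha^{-1}}{\longrightarrow}G_{et}(\U^\mu).$$
It can be computed with the space charts alone.

\step{b} Definition of $\psi_\X$, and proof of (3) and (4).

Let $[U/\mu_r]$ be a space chart of level $r$. Its pull-back $[U/\mu_{rs}]$ along $B\mu_{rs}\to B\mu_r$ is a space chart of level $rs$, with the same fixed locus. The pull-back of $\W$ is open and closed in the stack $\W$ of the new chart. As $\zeta_{rs}^s=\zeta_r$, the flat inverse images along $B\mu_{rs}\to B\mu_r$ give a morphism between the two diagrams (\ref{zigzag}). It is natural in $U$, and it is the identity on the last term. So $\psi_{rs}$ restricts to $\psi_r$ on $L_r\X$. The $\psi_r$ therefore define $\psi_\X$ on homotopy groups.

All the maps used are $K(\X)$-linear, and $K(\X)$ acts on $G(F\times B\mu)_\zeta$ through $ev^*$. This gives (3). If $\X$ is an algebraic space, we can use the charts $V\times B\mu$ with $V$ smooth over $\X$. For these $\W=\U$ and $\beta=\alpha$. This gives (4).

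\step{c} Proof of (5).

First, $\beta$ is an equivalence on space charts. Indeed $F$ is then a space, so $P(\U)\simeq Q(F)=G(F)$. The morphism $i$ is the inclusion of an open and closed part of the fixed locus of the $\mu$-space $\W$. It is a regular closed immersion. By Lemma \ref{fixed}(2), its conormal bundle $E$ has no invariant part. So $\beta=i^*i_*$ is multiplication by $\lambda_{-1}(E)$, and Lemma \ref{unit} applies.

Now suppose that $\X$ has finite stabilizers, and let $r$ be a common multiple of their orders. Then $I\X=L_r\X$. Every subgroup $\mu_n$ of a stabilizer of $\X\times B\mu$ is killed by $r$. If it maps onto $\mu$, it therefore comes from a $k$-point of $L_r\X$. By Lemma \ref{fixed}(4), the space charts form a $\zeta$-envelope of $\X\times B\mu$. Theorem \ref{descent}(1) gives
$$G(\X)=G(\X\times B\mu)_\zeta\simeq\lim_\U G(\U)_\zeta ,$$
and so $\psi_r$ is an equivalence.

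\step{d} Proof of (1).

It is enough to prove the formula over $L_s\Y$, for each $s$. Take $N$ as in (\ref{level}), and put $r=sN$. Let $\U$ run through the space charts of $\Y$ of level $s$, pulled back to level $r$ as in step $(b)$. The spaces $F=\U^\mu$ form a jointly surjective smooth family over $L_s\Y$. Put $\U'=\U\times_\Y\X$, and mark with a prime the objects attached to $\U'$. We have
\begin{equation}\label{cartesian}
F'=F\times_{L_r\Y}L_r\X,\qquad\W'=\W\times_{L_r\Y}L_r\X .
\end{equation}
These fibre products are Tor-independent, since $F$ and $\W$ are smooth over $L_r\Y$.

We check that $\U'$ is a chart of $\X$. It is proper over $\U$, which gives (i). As $f$ is admissible, $F'\to F\to\U$ is proper, which gives (ii). A stabilizer of $\U'$ is contained in $\Aut(x)\times\mu$, for a point $x$ of $\X$. Its image in $\Aut(fx)$ is contained in the image of a subgroup of $\mu_s$. By (\ref{level}), every subgroup $\mu_n$ of this stabilizer is killed by $r$. This gives (iii).

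An object of $\cP(\U')$ is also an object of $\cP(\U)$. So we have a diagram of presheaves in $\U$,
$$\xymatrix{
G(\X)\ar[r]\ar[d]_{f_*}&G(\U')_\zeta\ar[d]_{f_*}&P(\U')\ar[l]_-{\alpha'}\ar[r]^-{\beta'}\ar[d]&G_{et}(F')\ar[d]^{(L_rf)_*}\\
G(\Y)\ar[r]&G(\U)_\zeta&P(\U)\ar[l]_-{\alpha}\ar[r]^-{\beta}&G(F).}$$
By (\ref{level}) and (\ref{cartesian}), the $F'$ form a jointly surjective smooth family over $(If)^{-1}(L_s\Y)$. So if the diagram commutes, its limit over $\U$ is the formula that we want.

The left square commutes because $f_*$ is a $K$-linear morphism of presheaves on $Sm/\Y$. The objects of $\cP(\U')$ are representable and proper over $\U$, hence tame over $\U$. So the middle square commutes by the relation $f_*a\simeq b$.

For the right square we rewrite (\ref{etpush}). Consider the $\mu$-spaces $\Z$ proper over $F'\times B\mu$ such that $\Z^\mu$ maps into $F'=L_1F'\subset L_rF'$. Let $Q^\mu(F')$ be the colimit of the corresponding $G(\Z)_\zeta$. By Lemma \ref{supports}, the natural map $Q(F')\to Q^\mu(F')$ is an equivalence. The direct images to $F'\times B\mu$ and to $F\times B\mu$ extend the two maps of (\ref{etpush}) to $Q^\mu(F')$. Hence $(L_rf)_*$ is the composite
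\begin{equation}\label{qmu}
G_{et}(F')\stackrel{\simeq}{\longleftarrow}Q^\mu(F')\longrightarrow G(F).
\end{equation}

For $\Z\in\cP(\U')$, form the derived fibre product
$$\Z_1=\Z\times_{\W'}(F'\times B\mu).$$
It is a $\mu$-space proper over $F'\times B\mu$. A fixed point of $\Z_1$ gives a homomorphism from $\mu$ to a stabilizer of $F'$. By the definition of $\cP(\U')$, it becomes trivial in the stabilizer of $L_r\X$. Since $F'\to L_r\X$ is representable, it is trivial. So the inverse images along the morphisms $\Z_1\to\Z$ define a map $P(\U')\to Q^\mu(F')$, natural in $\U$.

By base change, its composite with the left arrow of (\ref{qmu}) is $\beta'$. By (\ref{cartesian}), $\Z_1$ is also the derived fibre product $\Z\times_\W(F\times B\mu)$. So, by base change again, its composite with the right arrow is $P(\U')\to P(\U)\to G(F)$. Thus the right square commutes.

\step{e} Proof of (2).

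Let $\U$ be a space chart of $\X'$. It is also a space chart of $\X$, with the same $F=\U^\mu$. We write $\W',i',P',\beta'$ for the objects attached to it as a chart of $\X'$, and $\W,i,P,\beta$ for those attached to it as a chart of $\X$. There is a morphism $j:\W'\to\W$ over $\U$, with $ji'=i$. It induces a map $P'(\U)\to P(\U)$ which commutes with the maps to $G(\U)_\zeta$. So it is enough to show that the restriction of $\beta$ to $P'(\U)$ is $\lambda_{-1}(N_g^\vee).\beta'$, naturally in $\U$.

The morphism $j$ is a smooth base change of
$$J:L_r\X'\times B\mu\longrightarrow\X'\times_\X(L_r\X\times B\mu).$$
These two stacks are smooth and of Deligne-Mumford type over $L_r\X\times B\mu$. By Lemma \ref{fixed}(2), the differential of $J$ is the inclusion of the invariant part of $ev^*T_g$. So $j$ is an unramified local complete intersection morphism, with conormal bundle $N_g^\vee$. It is representable and separated, being a morphism of $\mu$-spaces.

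Let $\E$ be the derived fibre product $\W'\times_\W(F\times B\mu)$. The morphism $i'$ defines a section $\delta$ of $\E\to F\times B\mu$. Its image is open and closed, because $j$ is unramified and separated. Write $\E=\E_0\sqcup\E_1$, where $\E_0$ is supported on this image. The Koszul complex gives
$$\pi_l(\cO_{\E_0})=\delta_*\wedge^lN_g^\vee .$$
The stack $\E$ is the pull-back, along $F\to L_r\X'$, of the derived fibre product of $J$ with itself. So this decomposition and the Postnikov filtration of $\cO_{\E_0}$ are natural in $\U$.

Let $\Z$ be an object of the category which defines $P'(\U)$. By base change, $\beta$ is given on $G(\Z)_\zeta$ by the inverse image to $\Z\times_{\W'}\E$, followed by the direct image to $F\times B\mu$. The fixed points of $\Z$ map into the image of $i'$, and $i$ is a monomorphism. So $\Z\times_{\W'}\E_1$ has no fixed point, and by Corollary \ref{conc} it contributes nothing. The contribution of $\E_0$ is induced by an exact functor, on which the Postnikov filtration induces a finite filtration. By the projection formula for $\delta$, its graded pieces are the functor which defines $\beta'$, tensored with the $\wedge^lN_g^\vee[l]$. The additivity theorem gives $\beta=\lambda_{-1}(N_g^\vee).\beta'$ on $P'(\U)$. \epf

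Let $\X$ be smooth over $S$. If $\X$ is a Deligne-Mumford stack, we put $\alpha_\X=\lambda_{-1}(N^\vee_{\X/S})$, as in \cite{To1}. If $\X=[X/GL_n]$ for an algebraic space $X$, we put
$$\alpha_\X=\lambda_{-1}(N^\vee_{\X/BGL_n}).\lambda_{-1}(\mathfrak m)^{-1},$$
where $\mathfrak m$ is the moving part of $ev^*\mathfrak{gl}_n^\vee$.

\begin{cor}\label{todd}
In these two cases $\psi_\X(\cO_\X)=\alpha_\X^{-1}.[\cO_{I\X}]$.
\end{cor}

\pf The first case is Theorem \ref{devissage}(2) for $\X\to S$.

For the second, let $T\subset GL_n$ be the diagonal torus. The stack $L_rBT$ is a disjoint union of copies of $BT$, and $(ev,pr_2)$ is an isomorphism on each copy. So for every space $V$ smooth over $L_rBT$, the stack $V\times B\mu$ is a chart. For these charts $\W$ is a disjoint union of copies of $\U$, and $i$ is the inclusion of one of them. Hence $\beta=\alpha$, and $\psi_{BT}(\cO)=[\cO]$.

The stack $L_rBGL_n$ is a disjoint union of classifying stacks of products of general linear groups, each with maximal torus $T$. The argument of step $(a)$ in the proof of Theorem \ref{descent} shows that $G_{0,et}(L_rBGL_n)\to G_{0,et}(L_rBT)$ is injective. So Theorem \ref{devissage}(2) for $BT\to BGL_n$ gives $\psi_{BGL_n}(\cO)=\lambda_{-1}(\mathfrak m)$. We conclude by applying it to $\X\to BGL_n$. \epf

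\section{The Grothendieck-Riemann-Roch Theorem}

\subsection{Homology of Algebraic Stacks}

We use motivic Borel-Moore homology relative to $S$, extended to stacks as in \cite{Kh2}. We put
$$H_m(\X):=\prod_{j\in\ZZ}H^{BM}_{2j+m}(\X,\Lambda(j)).$$
For a quotient stack over a field, the factors are the equivariant higher Chow groups with coefficients in $\Lambda$ \cite{KR}.

As $S$ is regular, $G$-theory of schemes is Borel-Moore homology with coefficients in the motivic spectrum $KGL$ \cite{Jin}. The Chern character decomposes $KGL_\QQ$ \cite{Ri}. This gives the following known theorem; see \cite[\S6]{Kh1}, \cite{Kh2} and \cite{KR} for the passage to stacks.

\begin{thm}\label{etale}
For every stack $\X$ there is an isomorphism $\tau^{et}:G_{m,et}(\X)\to H_m(\X)$. It commutes with direct images along representable proper morphisms, and it sends $\cO_S$ to $[S]$. It satisfies $\tau^{et}(y.x)=ch(y).\tau^{et}(x)$ for $y\in K_*(\X)$, and $\tau^{et}(g^*x)=td(T_g).g^*\tau^{et}(x)$ for $g$ smooth.
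\end{thm}

For a proper morphism which is not representable, we define the direct image on $H_m$ by transporting (\ref{etpush}) through $\tau^{et}$. This is the definition by proper coverings of \cite[\S4.1]{To1}. For example, if $H$ is a finite group scheme over a field, the degree of $BH$ is $1/|H|$.

\begin{df}
We put $H^{rep}_m(\X):=H_m(I\X)$ and $Ch:=ch\circ\phi$. The Riemann-Roch transformation is
$$\tau_\X:=\tau^{et}\circ\psi_\X:G_m(\X)\longrightarrow H_m^{rep}(\X).$$
For $g$ smooth and of Deligne-Mumford type, and for $\X$ as in Corollary \ref{todd}, the Todd classes are
$$Td(g):=ch(\lambda_{-1}(N_g^\vee))^{-1}.td(T_{Ig}),\qquad Td(\X):=ch(\alpha_\X)^{-1}.td(T_{I\X/S}).$$
\end{df}

For the smooth stacks of \cite{To1}, these are To\"en's formulas for the Chern character and the Todd class.

\subsection{Proof of the Theorem}

\begin{thm}[Grothendieck-Riemann-Roch]\label{GRR}
Let $S$ be the spectrum of an excellent regular ring of finite dimension. Consider the algebraic stacks of finite type over $S$, with quasi-compact separated diagonal and affine stabilizers. The maps $\tau_\X:G_m(\X)\to H^{rep}_m(\X)$ have the following properties.
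\begin{enumerate}
\item If $f:\X\to\Y$ and $If$ are proper, then
$$\tau_\Y\circ f_*=(If)_*\circ\tau_\X .$$
This includes all tame proper morphisms. If $f$ is proper and $If$ is not, there are no direct images along $f$ in the sense of Theorem \ref{converse}.
\item If $g:\X'\to\X$ is smooth and of Deligne-Mumford type, then
$$\tau_{\X'}(g^*x)=Td(g).(Ig)^*\tau_\X(x).$$
\item If $\X$ is smooth over $S$, and is a Deligne-Mumford stack or a quotient stack, then $\tau_\X(x)=Ch(x).Td(\X).[I\X]$ for all $x\in K_*(\X)$.
\item For $y\in K_*(\X)$ and $x\in G_*(\X)$, we have $\tau_\X(y.x)=Ch(y).\tau_\X(x)$.
\item If $\X$ is an algebraic space, then $\tau_\X$ is the usual transformation $\tau^{et}$.
\item If $\X$ has finite stabilizers, then $\tau_\X$ is an isomorphism.
\end{enumerate}
\end{thm}

\pf For (1), Theorem \ref{devissage}(1) gives
$$\tau_\Y(f_*x)=\tau^{et}\big((If)_*\psi_\X(x)\big)=(If)_*\tau_\X(x).$$
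The two other assertions of (1) are Corollary \ref{criteria} and Theorem \ref{converse}. For (2), we combine Theorem \ref{devissage}(2) with Theorem \ref{etale} for the smooth morphism $Ig$. Properties (4), (5) and (6) follow in the same way from (3), (4) and (5) of Theorem \ref{devissage}. Finally, if $\X$ is smooth over $S$ then so is $I\X$, and $\tau^{et}(\cO_{I\X})=td(T_{I\X/S}).[I\X]$. So (3) follows from (4) and Corollary \ref{todd}. \epf

\subsection{Examples}

Over a field, Corollary \ref{criteria} removes the hypotheses of tameness, separatedness, quasi-projectivity and resolution from \cite[Thm.~4.10]{To1}, as well as the one on roots of unity.

\begin{cor}
For Deligne-Mumford stacks of finite type over any field, $\tau_\X$ is an isomorphism, and it commutes with the direct images of all proper morphisms.
\end{cor}

Together with Theorem \ref{direct}(3), the formula computes actual Euler characteristics on wild stacks.

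\begin{cor}[Hirzebruch-Riemann-Roch]
Let $\X$ be a proper Deligne-Mumford stack over a field. Let $E$ be a vector bundle whose geometric fibres are projective representations of the stabilizers, and let $\mathcal F$ be a coherent sheaf. Then $E\otimes\mathcal F$ has bounded cohomology, and
$$\chi(\X,E\otimes\mathcal F)=\int_{I\X}Ch(E).\tau_\X(\mathcal F).$$
If $\X$ is smooth, the right side is $\int_{I\X}Ch(E\otimes\mathcal F).Td(\X)$.
\end{cor}

\pf Apply Theorem \ref{GRR} and Theorem \ref{direct}(3) to the structural morphism. \epf

Take $\X=BH$, for a finite group $H$ and an algebraically closed field of characteristic $p$. The components of $I\X$ correspond to the $p$-regular conjugacy classes, and $Ch(E)$ is the Brauer character $\varphi_E$. We find Brauer's formula for a projective module,
$$\dim E^H=\frac1{|H|}\sum_{h\ p\text{-regular}}\varphi_E(h).$$
Here $f_*[\cO]$ is the proportion of $p$-regular elements in $H$. So wild direct images do not exist with integral coefficients.

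\medskip
For an example with infinite stabilizers, let $f:B\mathbf G_a\to B\mathbf G_a$ be induced by $x\mapsto x^p-x$ in characteristic $p$. It is a gerbe with group $\ZZ/p$, so it is admissible. The group $G_0(B\mathbf G_a)$ is identified with $\Lambda$ by the rank. Smooth base change to the point gives $f_*[\cO]=\frac1p[\cO]$.

\medskip
Now let $S=\Spec\ZZ$. Theorem \ref{GRR}(6) describes the higher $G$-theory of stacks such as $\overline{\mathcal M}_{g,n}$ without inverting any prime on the base. For $\X=B(\ZZ/p)$ we have
$$I\X=\big(\Spec\ZZ\ \sqcup\ \Spec\ZZ[\zeta_p,1/p]\big)\times B(\ZZ/p),$$
and we recover the rational form of the formula of Lenstra and Webb \cite{We},
$$G_m(\ZZ[\ZZ/p])\simeq G_m(\ZZ)\oplus G_m(\ZZ[\zeta_p,1/p]).$$
The second component of $I\X$ is not proper over $\ZZ$. So $B(\ZZ/p)\to\Spec\ZZ$ is not admissible, and by Theorem \ref{converse} it has no direct images.

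The same happens over $\mathbf F_p$ for $B(\alpha_p\rtimes\mu_p)\to\Spec\mathbf F_p$, where $\alpha_p\rtimes\mu_p$ is the Frobenius kernel of $\mathbf G_a\rtimes\Gm$. Indeed the conjugates of $\mu_p$ under $\mathbf G_a$ form a one-parameter family of subgroups of $\alpha_p\rtimes\mu_p$, so $\rho_p$ is not finite.

\section{Appendix}

We explain why the colimits $Q$, $Q^\mu$, $G_f^t$ and $P$ are presheaves, and why the diagrams that we formed with them commute coherently.

\medskip
The stacks $\Z$ which index these colimits have to be pulled back along morphisms of finite Tor-dimension which may not be flat. For this reason we allow them to be derived stacks, almost of finite type over $S$, and we pull them back by derived fibre products. The conditions imposed on $\Z$, and the notation $\Z^\mu$, refer to the classical truncation $\Z_{cl}$.

This does not change the colimits. Indeed $G(\Z_{cl})\to G(\Z)$ is an equivalence \cite[\S3]{Kh1}. Moreover truncation is right adjoint to the inclusion of classical stacks, so it is cofinal.

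\medskip
Let $Corr$ be the $\infty$-category whose objects are these derived stacks, and whose morphisms are the diagrams
$$\Z\stackrel{p}{\longleftarrow}\Z''\stackrel{q}{\longrightarrow}\Z'$$
with $p$ of finite Tor-dimension and $q$ tame. For $q$ tame, $Rq_*$ preserves $D^b_{coh}$ and satisfies base change and the projection formula \cite[\S1]{Kh1}. By the universal property of correspondences \cite[Ch.~7]{GR}, the functors $Rq_*Lp^*$ make $D_{qc}$ into a functor on $Corr$. The same then holds for $D^b_{coh}$ and for $G$. By the projection formula, these functors are linear over the perfect complexes on any common base. This gives the $K$-module structures, and the factors $G_\zeta$.

\medskip
Each of our colimits has the following form. We have a category $\mathcal C$ and a functor $c\mapsto\B_c$ to stacks, whose transition morphisms have finite Tor-dimension. For each $c$ we have a full subcategory $\cP(c)$ of the derived stacks tame over $\B_c$, and these subcategories are stable under pull-back.

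The pairs $(c,\Z)$ with $\Z\in\cP(c)$ form a cocartesian fibration over $\mathcal C^{op}$. A morphism from $(c,\Z)$ to $(c',\Z')$ consists of a morphism $c'\to c$ and a $\B_{c'}$-morphism $\Z\times_{\B_c}\B_{c'}\to\Z'$. It defines a correspondence from $\Z$ to $\Z'$. So $(c,\Z)\mapsto G(\Z)$ is a functor. Its left Kan extension to $\mathcal C^{op}$ is computed fibre by fibre, and it is the presheaf
$$c\longmapsto\colim_{\Z\in\cP(c)}G(\Z).$$
When $\cP(c)$ consists of all the tame $\B_c$-stacks, this presheaf is $c\mapsto G(\B_c)$.

\medskip
Let $(\B'_c,\cP'(c))$ be a second system of this kind. The morphisms of presheaves used in the text are composites of two types.
\begin{itemize}
\item We are given morphisms $\B_c\to\B'_c$ which form derived cartesian squares as $c$ varies, and composition with them sends $\cP(c)$ into $\cP'(c)$. The morphism is induced by the identity of $G(\Z)$.
\item We are given morphisms $\B'_c\to\B_c$ of finite Tor-dimension, natural in $c$, and pull-back along them sends $\cP(c)$ into $\cP'(c)$. The morphism is induced by the inverse images.
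\end{itemize}
In both cases we have a functor between the two fibrations, together with a natural transformation between their functors to $Corr$. The squares which commute ``by base change'' in the text come from canonical isomorphisms between iterated fibre products. So they commute already as transformations of functors to $Corr$, and therefore as morphisms of presheaves.

\end{document}
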